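\documentclass[a4paper,11pt,reqno]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\bh}{\mathbf h}
\newcommand{\eps}{\varepsilon}
\newcommand{\tk}{\tau^\gamma_{\mathcal K}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Tr}{Tr}

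\begin{document}

\title{Kolmogorov operators with Lipschitz coefficients:\\ generation and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the generator of the transition semigroup of a stochastic differential equation with Lipschitz coefficients in a Hilbert space is the closure of the Kolmogorov operator defined on smooth cylindrical functions. The linear part may generate any $C_0$-semigroup, the noise may be multiplicative, degenerate and discontinuous, and the coefficients need not be differentiable. It follows that no other $C_0$-sequentially locally equicontinuous semigroup, positive or not, has a generator extending the Kolmogorov operator, and that the Fokker--Planck equation is well posed for signed measures. In $\R^d$ we obtain that $C_c^\infty$ is a core for every It\^o diffusion with locally Lipschitz coefficients of linear growth, and for every L\'evy-driven equation with bounded Lipschitz coefficients. A continuous planar vector field shows that the core property does not follow from pathwise uniqueness.

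\vskip 5pt
\noindent\textbf{Keywords:} Transition semigroup, Kolmogorov operator, core, Fokker--Planck equation.

\vskip 5pt
\noindent\textbf{AMS 2020 subject classification:} 47D07, 60J35, 60H15, 35R15, 35Q84.
\end{abstract}

\section{Introduction}

Our purpose is to identify the generator of the transition semigroup of the equation
\begin{equation}\label{SDE}
dX(t)=\big(AX(t)+F(X(t))\big)dt+B(X(t))\,dW(t)+\int_Z G(X(t-),z)\,\tilde\pi(dt,dz)
\end{equation}
in a Hilbert space, under the standard hypotheses of the existence theory: $A$ generates a $C_0$-semigroup and $F,B,G$ are Lipschitz. We show that this generator is the closure of the Kolmogorov operator $L$, which It\^o's formula produces on smooth cylindrical functions.

Transition semigroups are seldom strongly continuous for the sup-norm. Several substitutes for the classical theory have been devised for them (\cite{Cerrai,Priola,GK,Kuehnemund}; see \cite{Kraaij,GNR,KS} for later work). Federico and Rosestolato \cite{FR} related the earlier approaches through the notion of $C_0$-sequentially equicontinuous semigroup. They proved that such a semigroup is determined by its generator, gave a Hille--Yosida theorem, and showed that their theory applies to \eqref{SDE} with $G=0$. In these results, however, the generator has a domain that cannot be computed. The datum of a concrete problem is $L$, and the abstract theory applies to its closure only if $\lambda-L$ has dense range for large $\lambda$. Equivalently, the test functions must form a \emph{core}.

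Core theorems are available for additive noise (\cite{GK,DaPrato,Manca}). In finite dimension they are also known for twice differentiable coefficients and under ellipticity assumptions (\cite[Ch.~8]{EK}, \cite{Kolokoltsov}). Their proofs use control of the second derivatives of solutions, which is not available when the noise is degenerate and only Lipschitz. What remains available is \emph{Markov uniqueness}, that is, uniqueness among Markov semigroups. Goldys, Nendel and R\"ockner \cite{GNR} distinguish it from the core property, also called \emph{strong uniqueness}, and prove it for large classes of equations. The difference is that Markov uniqueness concerns positive solutions of the Fokker--Planck equation, which can be represented by stochastic processes, whereas the core property concerns signed solutions. As far as we know, the core property for general Lipschitz coefficients was not known even for diffusions in $\R^d$.

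The difficulty is one of critical scaling. Solutions of the resolvent equation are Lipschitz. A regularization at scale $\eps$ has second derivatives of size $\eps^{-1}$, and on that scale the coefficients vary by $\eps$, so the natural error bound is of order one. In infinite dimension even this bound is problematic, because the estimates for convolutions depend on the dimension.

Our proof has three steps. First, we solve a time-discrete resolvent equation, up to a small error, inside a class of functions with Lipschitz gradient. The regularity lost at each time step is restored by the insertion lemma of Ilmanen \cite{Ilmanen}, in the sharp form of Bernard \cite{Bernard}. Second, we apply this result to two regularizations of Lasry--Lions type \cite{LL} of the exact solution. This gives two approximate solutions with bounded errors, one almost nonnegative and the other almost nonpositive. Third, we show that, with respect to a signed measure annihilating the range, the two errors have the same weak limits. Hence both are small. We note that one-sided inequalities for convex envelopes go back to Alvarez, Lasry and Lions \cite{ALL}, and that smooth one-sided approximations were constructed by Krylov \cite{Krylov}. The idea of exploiting a defect that does not depend on the regularization is familiar from transport equations (\cite{Ambrosio}).

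The paper is organized as follows. Section \ref{sec:not} fixes the notation.

Section \ref{sec:main} carries out the three steps and ends with the density of the range (Theorem \ref{th:range}). It makes no use of the solution of \eqref{SDE}.

Section \ref{sec:trans} draws the consequences. Theorem \ref{th:main}, our main result, identifies the generator in the framework of \cite{FR}. We then treat Fokker--Planck equations for signed measures (Theorem \ref{th:FP}), $L^p$ spaces of invariant measures (Corollary \ref{cor:Lp}), and Feller semigroups in $\R^d$ (Theorem \ref{th:Rd}). Example \ref{ex:flow} shows that strong uniqueness can fail for continuous coefficients even when pathwise uniqueness holds. As in \cite{FR}, the coefficient $B$ takes Hilbert--Schmidt values, so space-time white noise is not covered.

\section{Notation}\label{sec:not}

\begin{enumerate}[(N1)]
\item $H,U$ are separable real Hilbert spaces, and $L_2(U,H)$ is the space of Hilbert--Schmidt operators. Hilbert norms and operator norms are denoted by $|\cdot|$, the sup-norm by $|\cdot|_\infty$, and Lipschitz constants by $\Lip$.
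\item $W$ is a cylindrical Wiener process on $U$. The compensated Poisson measure $\tilde\pi$ on $\R^+\times Z$ is independent of $W$ and has intensity $dt\otimes\nu$, with $Z$ Polish and $\nu$ $\sigma$-finite.
\item $\mathbb K\coloneqq L_2(U,H)\oplus L^2(Z,\nu;H)$. Bounded operators on $H$ act on $\mathbb K$ by composition.
\item $w(x)\coloneqq1+|x|^2$ and $\gamma\coloneqq1/w$. The space $C_\gamma(H)$ consists of the continuous $f\colon H\to\R$ with $f\gamma$ bounded. The space $\cM$ consists of the signed Borel measures $\mu$ on $H$ with $\int w\,d|\mu|<\infty$.
\item $C_b^{1,1}(H)$ is the space of bounded functions with bounded Lipschitz gradient. $C_b^\infty(\R^n)$ is the space of smooth functions bounded together with each derivative. $C_0(\R^d)$ is the space of continuous functions vanishing at infinity.
\item $\|\zeta\|_2\coloneqq(\E|\zeta|^2)^{1/2}$ for an $H$-valued random variable $\zeta$.
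\item A \emph{configuration} is a finite family $\bh=(\theta_i,h_i)_i$ with $h_i\in H$, $\theta_i>0$ and $\sum_i\theta_i=1$. Its barycenter is $\bar h\coloneqq\sum_i\theta_ih_i$.
\end{enumerate}

\section{Kolmogorov operators with Lipschitz coefficients}\label{sec:main}

In this section we prove that $\alpha-L$ has dense range for large $\alpha$.

\subsection{The operator and its discretization}

\begin{Assumption}\label{ass}
$A$ generates a $C_0$-semigroup $\{S(t)\}_{t\ge0}$ on $H$. The maps $F\colon H\to H$ and $\Sigma\coloneqq(B,G)\colon H\to\mathbb K$ are Lipschitz.
\end{Assumption}

\begin{Definition}
We denote by $\cC$ the algebra of the functions $f(x)=\phi(\langle x,h_1\rangle,\dots,\langle x,h_n\rangle)$, where $n\ge1$, $\phi\in C_b^\infty(\R^n)$ and $h_i\in\mathcal D(A^*)$. The \emph{Kolmogorov operator} $L\colon\cC\to C_\gamma(H)$ is
\begin{align*}
Lf(x)\coloneqq{}&\langle x,A^*Df(x)\rangle+\langle F(x),Df(x)\rangle+\tfrac12\Tr\big[B(x)B(x)^*D^2f(x)\big]\\
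&+\int_Z\big(f(x+G(x,z))-f(x)-\langle Df(x),G(x,z)\rangle\big)\,\nu(dz).
\end{align*}
\end{Definition}

Writing $\Delta_zf(x)\coloneqq f(x+G(x,z))-f(x)$, we have the product rule
\begin{equation}\label{prod}
L(fg)=fLg+gLf+\Gamma(f,g),\qquad
\Gamma(f,g)\coloneqq\langle B^*Df,B^*Dg\rangle+\int_Z\Delta_zf\,\Delta_zg\,\nu(dz).
\end{equation}
Replacing $(A,F)$ by $(A-\omega I,F+\omega I)$ changes neither $\cC$ nor $L$. Hence we may fix $N,\kappa\ge1$ such that
\begin{equation}\label{norm}
|S(t)|\le N\quad(t\ge0),\qquad \Lip F,\ \Lip\Sigma\le\kappa,\qquad |F|^2,\ |\Sigma|^2\le\kappa^2w.
\end{equation}
We set $\beta\coloneqq8N^2\kappa^2$.

Let $\tau\in(0,1/\beta]$ be a time step. All the constants in Subsections 3.1--3.3 will be independent of $\tau$. Define
$$
\xi_t(y)\coloneqq B(y)W(t)+\int_0^t\!\!\int_ZG(y,z)\,\tilde\pi(ds,dz),\qquad
Y(x,y)\coloneqq S(\tau)x+\tau F(y)+\xi_\tau(y).
$$
The variables $\xi_t(y)$ are centered, with $\|\xi_t(y)\|_2=\sqrt t\,|\Sigma(y)|$ and $\|\xi_t(x)-\xi_t(y)\|_2=\sqrt t\,|\Sigma(x)-\Sigma(y)|$. For $\lambda>0$ set
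$$
Q_\tau f(x)\coloneqq\E f(Y(x,x)),\qquad L_\tau\coloneqq\frac{Q_\tau-I}{\tau},\qquad
R_\tau(\lambda)\coloneqq\tau\sum_{j\ge0}(1+\lambda\tau)^{-j-1}Q_\tau^j .
$$
Then $\lambda R_\tau(\lambda)$ is a Markov kernel, and $R_\tau(\lambda)=(\lambda-L_\tau)^{-1}$ on bounded Borel functions.

Since $S$ need not be contractive, we use the Hilbert norms
$$
|h|_a^2\coloneqq a\tau\sum_{j\ge0}(1+a\tau)^{-j-1}|S(j\tau)h|^2,\qquad a>0 .
$$
They satisfy
\begin{equation}\label{lyap}
|S(t)h|_a\le N|h|\quad(t\ge0),\qquad |S(\tau)h|_a^2=(1+a\tau)|h|_a^2-a\tau|h|^2 .
\end{equation}
We denote by $[f]$ the Lipschitz constant of $f$ for the norm $|\cdot|_\beta$, so that $\Lip f\le N[f]$. The \emph{cost} of a configuration is
$$
c(\bh)\coloneqq\sum_i\theta_i|h_i|_\beta^2+|\bar h|_\beta^2 .
$$

\begin{Lemma}\label{lem:step}
\begin{enumerate}[(i)]
\item $[Q_\tau f]\le(1+\beta\tau/2)[f]$.
\item Let $x\in H$, let $\bh=(\theta_i,h_i)_i$ be a configuration, and let $\mathbf V=(\theta_i,V_i)_i$ with $V_i\coloneqq Y(x+h_i,x+h_i)-Y(x,x)$. Then $\E\,c(\mathbf V)\le(1+\beta\tau)\,c(\bh)$.
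\item $\lambda R_\tau(\lambda)w\le2N^2w$ for $\lambda\ge\beta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $|h|\le r$ and $|b|\le\kappa r$, and let $\zeta$ be centered with $\|\zeta\|_2\le\sqrt\tau\kappa r$. Expanding the square and using \eqref{lyap} and $\tau\le1$, we get
\begin{equation}\label{onestep}
\E|S(\tau)h+\tau b+\zeta|_a^2\le|S(\tau)h|_a^2+4N^2\kappa^2\tau r^2
=(1+a\tau)|h|_a^2-a\tau|h|^2+\tfrac12\beta\tau r^2 .
\end{equation}
With $a=\beta$ and $r=|h_i|$, this gives
$$
\E|V_i|_\beta^2\le(1+\beta\tau)|h_i|_\beta^2-\tfrac12\beta\tau|h_i|^2,
$$
which implies \emph{(i)}. With $a=\beta$ and $r^2=\sum_i\theta_i|h_i|^2$, it gives
$$
\E|\bar V|_\beta^2\le(1+\beta\tau)|\bar h|_\beta^2+\tfrac12\beta\tau\sum_i\theta_i|h_i|^2 .
$$
Averaging the first inequality with weights $\theta_i$ and adding the second, we obtain \emph{(ii)}.

For \emph{(iii)}, let $w_\lambda\coloneqq1+|\cdot|_\lambda^2\le N^2w$. By \eqref{onestep} with $a=\lambda$, $h=x$ and $r^2=w(x)$, we have $(1+\lambda\tau)w_\lambda\ge Q_\tau w_\lambda+\frac12\lambda\tau w$. Iteration yields $w_\lambda\ge\frac12\lambda R_\tau(\lambda)w$.
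\end{proof}

\begin{Lemma}\label{lem:taylor}
Let $f\in C_b^{1,1}(H)$, let $a,a'\in H$, and let $\zeta,\zeta'$ be centered and square integrable. Then
$$
|\E f(a+\zeta)-\E f(a'+\zeta')|\le|Df|_\infty|a-a'|+\tfrac12\Lip(Df)\big(\|\zeta\|_2+\|\zeta'\|_2\big)\|\zeta-\zeta'\|_2 .
$$
\end{Lemma}
\begin{proof}
We may assume $a=a'$. As $\zeta-\zeta'$ is centered, the difference of the expectations is
$$
\int_0^1\E\big\langle Df(a+s\zeta+(1-s)\zeta')-Df(a),\,\zeta-\zeta'\big\rangle\,ds,
$$
and the Cauchy--Schwarz inequality applies.
\end{proof}

\subsection{Semiconvex and semiconcave envelopes}

Let $q$ be a continuous nonnegative quadratic form on $H$. We call $f\colon H\to\R$ \emph{$q$-convex} if $f+q/2$ is convex, and \emph{$q$-concave} if $f-q/2$ is concave. Both properties are preserved by translations and averages. We denote by $\cS(q)$ the set of bounded Lipschitz functions having both. We recall from \cite{LL,Bernard} that
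\begin{equation}\label{C11}
f\in\cS(q),\quad q\le K|\cdot|^2\qquad\Longrightarrow\qquad f\in C_b^{1,1}(H),\quad\Lip(Df)\le K .
\end{equation}
For bounded Lipschitz $f$, define
$$
U_qf(x)\coloneqq\sup_{\bh\colon\bar h=0}\ \sum_i\theta_i\Big(f(x+h_i)-\tfrac12q(h_i)\Big),\qquad
I_qf\coloneqq U_q\big(-U_q(-f)\big).
$$
The next lemma is the insertion lemma of \cite{Ilmanen,Bernard}. We include its proof, because it is essential for us that the form $q$ does not deteriorate.

\begin{Lemma}\label{lem:ins}
\begin{enumerate}[(i)]
\item $U_q$ and $I_q$ are nonexpansive for $|\cdot|_\infty$, and they increase neither $|f|_\infty$ nor $[f]$.
\item If $f$ is $q$-convex, then $U_qf\in\cS(q)$.
\item $I_qf\in\cS(q)$. If $f_1\le f\le f_2$, where $f_1$ is $q$-convex and $f_2$ is $q$-concave (both possibly unbounded), then $f_1\le I_qf\le f_2$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\emph{(i)} The map $U_q$ is monotone, fixes $0$, and commutes with translations and with the addition of constants.

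\emph{(ii)} If $\bar h=0$, then $\sum_i\theta_iq(x+h_i)=q(x)+\sum_i\theta_iq(h_i)$. Hence $U_qf-q/2$ is the concave envelope of $f-q/2$, so $U_qf$ is the least $q$-concave majorant of $f$. If $f$ is $q$-convex, then $U_qf$ is by its definition a supremum of $q$-convex functions, hence $q$-convex.

\emph{(iii)} The function $f_0\coloneqq-U_q(-f)$ is the greatest $q$-convex minorant of $f$. Thus \emph{(ii)} applies to $f_0$, and $f_1\le f_0\le U_qf_0\le f_2$.
\end{proof}

\subsection{Approximate solutions of the discrete resolvent equation}

The operator $Q_\tau$ does not preserve $C_b^{1,1}(H)$. Nevertheless, the resolvent equation can be almost solved in this space when $\lambda$ is a large multiple of the bound on the second derivatives of the datum. The linear dependence of $\lambda$ on that bound will be decisive.

\begin{Proposition}\label{prop:key}
Let $M\ge1$, $\delta\in(0,1]$ and $\lambda\coloneqq\beta^2M/\delta$. Let $\varphi\in\cS(M|\cdot|^2)$ satisfy $|\varphi|_\infty\le1$ and $[\varphi]\le1$. Then there is $f\in C_b^{1,1}(H)$ with $|f|_\infty\le1$, $[f]\le2$ and $\Lip(Df)\le2N^2M$, such that
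\begin{equation}\label{key}
|\lambda f-L_\tau f-\lambda\varphi|\le\delta w,\qquad
|f-\lambda R_\tau(\lambda)\varphi|\le\frac{2N^2\delta}{\lambda}\,w .
\end{equation}
\end{Proposition}
\begin{proof}
Define
$$
q(h)\coloneqq2M|h|_\lambda^2,\qquad q'(h)\coloneqq q(S(\tau)h)+\lambda\tau M|h|^2 .
$$
By \eqref{lyap},
\begin{equation}\label{qq}
q'+\lambda\tau M|\cdot|^2=(1+\lambda\tau)\,q .
\end{equation}
The set $\mathcal X\coloneqq\{f\in\cS(q)\colon|f|_\infty\le1,\ [f]\le2\}$ is nonempty and complete for $|\cdot|_\infty$. By \eqref{C11}, its elements satisfy $|Df|_\infty\le2N$ and $\Lip(Df)\le2N^2M$.

\underline{\emph{Step 1.}} We claim that
\begin{equation}\label{repair}
|I_{q'}Q_\tau f-Q_\tau f|\le\tau\delta w\qquad\forall f\in\mathcal X .
\end{equation}
Fix $y\in H$ and let $f_y(x)\coloneqq\E f(Y(x,y))$. This is an average of translates of $f$, composed with $S(\tau)$. Hence $f_y\in\cS(q\circ S(\tau))$. Setting $r\coloneqq|x-y|$, Lemma \ref{lem:taylor} gives
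\begin{align*}
|Q_\tau f(x)-f_y(x)|&\le2N\kappa\tau r+N^2M\kappa^2\tau\big(2\sqrt{w(y)}+r\big)r\\
&\le\frac{\beta M\tau}{8}\big(4\sqrt{w(y)}\,r+r^2\big)\\
&\le\tau\delta w(y)+\tau\Big(\frac{\beta^2M^2}{16\delta}+\frac{\beta M}{8}\Big)r^2
\le\tau\delta w(y)+\tfrac12\lambda\tau Mr^2 .
\end{align*}
Thus $Q_\tau f$ lies between the two functions
$$
f_y\pm\big(\tau\delta w(y)+\tfrac12\lambda\tau M|\cdot-y|^2\big).
$$
The lower one is $q'$-convex and the upper one is $q'$-concave. By Lemma \ref{lem:ins}\emph{(iii)}, $I_{q'}Q_\tau f$ lies between them too. Evaluating at $y$, where $f_y(y)=Q_\tau f(y)$, we obtain \eqref{repair}.

\underline{\emph{Step 2.}} For $f\in\mathcal X$, let
$$
\Psi f\coloneqq\frac{I_{q'}Q_\tau f+\lambda\tau\varphi}{1+\lambda\tau}.
$$
By Lemma \ref{lem:ins} and \eqref{qq}, we have $\Psi f\in\cS(q)$ and $|\Psi f|_\infty\le1$. By Lemma \ref{lem:step}\emph{(i)} and $\lambda\ge\beta$,
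$$
[\Psi f]\le\frac{2+\beta\tau+\lambda\tau}{1+\lambda\tau}\le2 .
$$
So $\Psi$ maps $\mathcal X$ into itself, and it is a contraction with constant $(1+\lambda\tau)^{-1}$. Its fixed point satisfies
$$
\lambda f-L_\tau f-\lambda\varphi=\tau^{-1}\big(I_{q'}Q_\tau f-Q_\tau f\big).
$$
The first inequality in \eqref{key} follows from \eqref{repair}. The second follows by applying $R_\tau(\lambda)$ and Lemma \ref{lem:step}\emph{(iii)}.
\end{proof}

We next regularize a Lipschitz function in such a way that the error in the Yosida approximation of $L_\tau$ is almost nonnegative.

\begin{Lemma}\label{lem:LL}
Let $\eps>0$ and $\lambda\ge2\beta$. Let $v$ satisfy $|v|_\infty\le1$ and $[v]\le1$, and assume that $p\coloneqq\lambda(\lambda R_\tau(\lambda)v-v)$ satisfies $[p]\le3$. Define
\begin{equation}\label{phi}
\varphi(x)\coloneqq\sup_{\bh}\Big(\sum_i\theta_iv(x+h_i)-\frac{c(\bh)}{4\eps}\Big).
\end{equation}
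Then the following hold.
\begin{enumerate}[(i)]
\item $\varphi\in\cS(\eps^{-1}|\cdot|_\beta^2)$, $|\varphi|_\infty\le1$, $[\varphi]\le1$, and $v\le\varphi\le v+\eps$.
\item $-10\beta\eps\le\lambda(\lambda R_\tau(\lambda)\varphi-\varphi)-p\le\lambda\eps$.
\end{enumerate}
\end{Lemma}
\begin{proof}
\emph{(i)} Let $q\coloneqq\eps^{-1}|\cdot|_\beta^2$. The function $v^\sharp(x)\coloneqq\sup_k\big(v(x+k)-q(k)/2\big)$ is $q$-convex, and $|v^\sharp|_\infty,[v^\sharp]\le1$. The number $U_qv^\sharp(x)$ is the supremum of
$$
\sum_i\theta_i\Big(v(x+l_i+k_i)-\tfrac12q(k_i)-\tfrac12q(l_i)\Big),\qquad\text{where }\sum_i\theta_il_i=0 .
$$
Put $h_i\coloneqq k_i+l_i$. Then $q(k_i)+q(l_i)=\frac12\big(q(h_i)+q(k_i-l_i)\big)$, and the only constraint on the vectors $k_i-l_i$ is that their barycenter be $\bar h$. By convexity of $q$, the best choice is $k_i-l_i=\bar h$. Hence $U_qv^\sharp=\varphi$, and the first three claims follow from Lemma \ref{lem:ins}.

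The trivial configuration gives $\varphi\ge v$. The quantity maximized in \eqref{phi} is at most $v(x)+\sqrt{c(\bh)}-c(\bh)/(4\eps)$. This gives $\varphi\le v+\eps$. It also shows that the supremum may be restricted to the configurations with $\sqrt{c(\bh)}\le4\eps$.

\emph{(ii)} The upper bound follows from $0\le\varphi-v\le\eps$. For the lower bound, we claim that, for all $x$ and $\bh$,
$$
Q_\tau^j\varphi(x)\ge\sum_i\theta_iQ_\tau^jv(x+h_i)-(1+\beta\tau)^j\frac{c(\bh)}{4\eps}.
$$
For $j=0$ this is \eqref{phi}. To pass from $j$ to $j+1$, apply the inequality to the point $Y(x,x)$ and the configuration $\mathbf V$ of Lemma \ref{lem:step}\emph{(ii)}, and take expectations.

Multiply by $\lambda\tau(1+\lambda\tau)^{-j-1}$ and sum over $j$. Since $\lambda R_\tau(\lambda)v=v+p/\lambda$, we get
$$
\lambda R_\tau(\lambda)\varphi(x)\ge\Big(\sum_i\theta_iv(x+h_i)-\frac{c(\bh)}{4\eps}\Big)
+\frac1\lambda\sum_i\theta_ip(x+h_i)-\frac{\beta}{\lambda-\beta}\,\frac{c(\bh)}{4\eps}.
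$$
If $\sqrt{c(\bh)}\le4\eps$, the last two terms add up to at least $(p(x)-12\eps-8\beta\eps)/\lambda$. We conclude by taking the supremum over these configurations and recalling that $\beta\ge8$.
\end{proof}

\begin{Proposition}\label{prop:pair}
Let $0<\eps\le\delta\le1$, and let $g$ satisfy $|g|_\infty\le1$ and $[g]\le1$. There are $f^+,f^-\in C_b^{1,1}(H)$ such that
\begin{equation}\label{pair1}
|f^\pm|_\infty\le1,\qquad|Df^\pm|_\infty\le2N,\qquad\Lip(Df^\pm)\le2N^4/\eps,\qquad|f^+-f^-|\le4\eps w,
\end{equation}
and, with $K_0\coloneqq2\beta^2N^2$,
\begin{equation}\label{pair2}
-K_0\,\delta\,w\ \le\ \pm\big(\beta f^\pm-L_\tau f^\pm-g\big)\ \le\ K_0\,\delta^{-1}w .
\end{equation}
\end{Proposition}
\begin{proof}
Let $u\coloneqq R_\tau(\beta)g$ and $p\coloneqq L_\tau u=\beta u-g$. We have $|u|_\infty\le1/\beta$ and, by Lemma \ref{lem:step}\emph{(i)}, $[u]\le2/\beta$. Hence $|p|_\infty\le2$ and $[p]\le3$. Set
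$$
M\coloneqq N^2/\eps,\qquad\lambda\coloneqq\beta^2M/\delta,\qquad v\coloneqq u-p/\lambda .
$$
Then $|v|_\infty,[v]\le1$ and $\lambda R_\tau(\lambda)v=u$, so Lemma \ref{lem:LL} applies with this $p$. The resulting $\varphi$ belongs to $\cS(M|\cdot|^2)$. Let $f^-$ be the function associated to $\varphi$ by Proposition \ref{prop:key}.

Since $|\lambda R_\tau(\lambda)\varphi-u|\le\eps$, the inequalities \eqref{key} give
$$
|f^--u|\le2\eps w,\qquad
\big|L_\tau f^--\lambda(\lambda R_\tau(\lambda)\varphi-\varphi)\big|\le(1+2N^2)\delta w\le\beta\delta w .
$$
Now $\beta f^--L_\tau f^--g=\beta(f^--u)-(L_\tau f^--p)$. By Lemma \ref{lem:LL}\emph{(ii)} and $\eps\le\delta$,
$$
-3\beta\delta w-\lambda\eps\le\beta f^--L_\tau f^--g\le13\beta\delta w .
$$
As $\lambda\eps=\beta^2N^2/\delta$, this proves \eqref{pair2} for $f^-$. To obtain $f^+$, apply the construction to $-g$ and change the sign of the result. Then also $|f^+-u|\le2\eps w$, and \eqref{pair1} follows.
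\end{proof}

Notice that the bounds \eqref{pair2} do not depend on $\eps$.

\subsection{Passage to cylindrical functions}

\begin{Lemma}\label{lem:cyl}
Let $m\in\cM$ be positive, let $K\ge1$, and let $\eta\in(0,1]$. There are a step $\tau\in(0,1/\beta]$, an operator $\Pi$ with $|\Pi|\le N^2$ and $\int|\Pi x-x|\,m(dx)\le\eta$, and a probability $\rho$ supported in $\{|z|\le\eta\}\subset H$, with the following property. Set
$$
\cP f(x)\coloneqq\int f(\Pi x+z)\,\rho(dz).
$$
Then, for every $f\in C_b^{1,1}(H)$ with $|Df|_\infty\le K$ and $\Lip(Df)\le K$,
$$
\cP f\in\cC\qquad\text{and}\qquad\int|L\cP f-\cP L_\tau f|\,dm\le\eta .
$$
\end{Lemma}
\begin{proof}
Let $J_k\coloneqq k(k-A)^{-1}$ and $A_k\coloneqq AJ_k$. Let $P_n$ be the orthogonal projection onto the span of the first $n$ vectors of an orthonormal basis. Define
$$
\Pi\coloneqq J_kP_nJ_k,\qquad\tilde A\coloneqq J_kP_nA_k,\qquad H_0\coloneqq J_kP_nH .
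$$
Then $|\Pi|\le N^2$, and $H_0$ is a finite dimensional subspace of $\mathcal D(A)$ containing the ranges of $\Pi$ and $\tilde A$. Moreover, $\Pi^*H\subset\mathcal D(A^*)$ and $A^*\Pi^*=\tilde A^*$. Consider
$$
e(x)\coloneqq|A\Pi x-\tilde Ax|+|F(\Pi x)-\Pi F(x)|+\sqrt{w(x)}\,|\Sigma(\Pi x)-\Pi\Sigma(x)|+|\Pi x-x| .
$$
For fixed $k$ and $n\to\infty$, the operators $A\Pi-\tilde A=A_kP_nJ_k-J_kP_nA_k$ are uniformly bounded and tend strongly to $0$, and $\Pi\to J_k^2$ strongly. Also, $J_k^2\to I$ strongly as $k\to\infty$. By dominated convergence, $\lim_k\lim_n\int e\,dm=0$.

Let $\rho$ have a smooth density on $H_0$, supported in the ball of radius $r\le\eta$. The function $f_\rho\coloneqq\int f(\cdot+z)\rho(dz)$ belongs to $C_b^\infty(H_0)$, and its derivatives of orders $1,2,3$ have bounds depending only on $K$ and $\rho$. In particular, $\cP f=f_\rho\circ\Pi\in\cC$.

For fixed $x$, consider the L\'evy process in $H_0$
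$$
\Xi_t\coloneqq\Pi x+t\big(\tilde Ax+\Pi F(x)\big)+\Pi\xi_t(x),
$$
denote its generator by $\Lambda_x$, and set $d_\tau(x)\coloneqq\tau^{-1}\big(\E f_\rho(\Xi_\tau)-f_\rho(\Pi x)\big)$. By the chain rule, $L\cP f(x)=\Lambda_xf_\rho(\Pi x)$. The sup-norm and the Lipschitz constant of $\Lambda_xf_\rho$ on $H_0$ are at most $C'w(x)$, with $C'$ independent of $f$, $x$ and $\tau$. Dynkin's formula therefore gives
\begin{equation}\label{cons1}
|d_\tau(x)-L\cP f(x)|\le2C'w(x)\sup_{t\le\tau}\E\big(1\wedge|\Xi_t-\Pi x|\big).
\end{equation}
The right-hand side tends to $0$ in $L^1(m)$ as $\tau\to0$.

Next, for $z$ in the support of $\rho$ and $y\coloneqq\Pi x+z$, we compare $\E f(Y(y,y))$ and $\E f(\Xi_\tau+z)$ by Lemma \ref{lem:taylor}. The means of $Y(y,y)$ and $\Xi_\tau+z$ differ by at most
$$
\tau\big(\omega_\tau|y|+|Az|+\kappa|z|+|A\Pi x-\tilde Ax|+|F(\Pi x)-\Pi F(x)|\big).
$$
Here $\omega_\tau$ is the norm of $\tau^{-1}(S(\tau)-I)-A$ restricted to $H_0$, and $\omega_\tau\to0$ as $\tau\to0$. The centered parts are $\xi_\tau(y)$ and $\Pi\xi_\tau(x)$. Their $L^2$ norms are at most $C\sqrt{\tau w(x)}$, and their $L^2$ distance is at most $\sqrt\tau\big(\kappa|z|+|\Sigma(\Pi x)-\Pi\Sigma(x)|\big)$. Integrating in $z$, we get
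\begin{equation}\label{cons2}
|\cP L_\tau f(x)-d_\tau(x)|\le CKe(x)+C''K(r+\omega_\tau)\sqrt{w(x)},
\end{equation}
where $C$ depends only on $N,\kappa$, and $C''$ only on $N,\kappa,k,n$. The claim follows from \eqref{cons1} and \eqref{cons2} by choosing, in this order, $k$, $n$, $\rho$ and $\tau$.
\end{proof}

\subsection{Density of the range}

\begin{Theorem}\label{th:range}
Let Assumption \ref{ass} hold, and let $\alpha\ge8N^2\kappa^2$, with $N,\kappa$ as in \eqref{norm}. If $\mu\in\cM$ satisfies
\begin{equation}\label{ann}
\int(\alpha f-Lf)\,d\mu=0\qquad\forall f\in\cC,
\end{equation}
then $\mu=0$.
\end{Theorem}
\begin{proof}
By increasing $\kappa$, we may assume $\alpha=\beta$.

\underline{\emph{Step 1.}} We begin with two observations. Since $\mathcal D(A^*)$ is dense, a finite signed measure is determined by its integrals against the functions $\cos(\langle\cdot,h\rangle+\vartheta)$, with $h\in\mathcal D(A^*)$ and $\vartheta\in\R$. By the Hahn--Banach theorem, $\cC$ is then dense in $L^1(w|\mu|)$. Approximating $d\mu/d|\mu|$ in this space, we see that, for Borel functions $b_n$,
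\begin{equation}\label{sign}
\sup_n|b_n\gamma|_\infty<\infty,\quad\int\psi b_n\,d\mu\to0\quad\forall\psi\in\cC
\qquad\Longrightarrow\qquad\int b_n\,d|\mu|\to0 .
\end{equation}
Next, for every $\tau\le1/\beta$,
$$
|\beta(\beta-A)^{-1}x|^2\le\int_0^\infty\beta e^{-\beta t}|S(t)x|^2dt
\le N^2\sum_{j\ge0}\beta\tau e^{-\beta j\tau}|S(j\tau)x|^2\le2N^2|x|_\beta^2 .
$$
Hence $|\langle x,h\rangle|\le\sqrt2N\,|h-\beta^{-1}A^*h|\,|x|_\beta$ for $h\in\mathcal D(A^*)$. So each of the cosines above has a nonzero multiple $g$ with $|g|_\infty\le1$ and $[g]\le1$ for all $\tau$. It suffices to prove that $\int g\,d\mu=0$ for such a $g$.

\underline{\emph{Step 2.}} Fix $\delta\in(0,1]$, and let $\eps_n\in(0,\delta]$ tend to $0$. Apply Lemma \ref{lem:cyl} with $m=|\mu|$, $K=2N^4/\eps_n$ and $\eta=\eps_n$, obtaining $\tau_n$ and $\cP_n$. Then apply Proposition \ref{prop:pair} with $\tau=\tau_n$ and $\eps=\eps_n$, obtaining $f_n^\pm$. Define
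$$
k_n\coloneqq\cP_n(f_n^+-f_n^-)\in\cC,\qquad
a_n^\pm\coloneqq\pm\cP_n\big(\beta f_n^\pm-L_{\tau_n}f_n^\pm-g\big).
$$
The operator $\cP_n$ is positive and $\cP_nw\le3N^4w$. Hence, with $C$ depending only on $N$ and $\kappa$,
\begin{equation}\label{bounds}
|k_n|\le\min\{2,C\eps_nw\},\qquad|Dk_n|_\infty\le C,\qquad-C\delta w\le a_n^\pm\le C\delta^{-1}w .
\end{equation}
Moreover, $\cP_ng\to g$ in $L^1(|\mu|)$, because $g$ is Lipschitz. By Lemma \ref{lem:cyl},
\begin{equation}\label{L1}
a_n^+-\big((\beta-L)\cP_nf_n^+-g\big)\to0,\qquad a_n^++a_n^--(\beta-L)k_n\to0\qquad\text{in }L^1(|\mu|).
\end{equation}

\underline{\emph{Step 3.}} We show that $\Gamma(k_n,k_n)\to0$ in $L^1(|\mu|)$. Let $\psi\in\cC$. By \eqref{ann} for $\psi k_n^2$ and by \eqref{prod},
$$
\int\psi\,\Gamma(k_n,k_n)\,d\mu=\int\Big(k_n^2(\beta-L)\psi-2\psi k_nLk_n-\Gamma(\psi,k_n^2)\Big)d\mu .
$$
The first two terms on the right tend to $0$ in $L^1(|\mu|)$, by \eqref{bounds}, \eqref{L1} and dominated convergence. So does the third, because
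$$
|\Gamma(\psi,k_n^2)(x)|\le C|D\psi|_\infty\Big(2|k_n(x)||B(x)|^2+\int_Z|G(x,z)|^2\big(|k_n(x)|+|k_n(x+G(x,z))|\big)\nu(dz)\Big)
$$
and $k_n\to0$ boundedly and pointwise. Since $0\le\Gamma(k_n,k_n)\le C^2\kappa^2w$, the claim follows from \eqref{sign}.

\underline{\emph{Step 4.}} By \eqref{ann} for $\psi k_n$,
$$
\int\psi\,(\beta-L)k_n\,d\mu=\int\big(k_nL\psi+\Gamma(\psi,k_n)\big)d\mu .
$$
The right-hand side tends to $0$, by Step 3 and the Cauchy--Schwarz inequality for $\Gamma$. By \eqref{L1}, $\int\psi(a_n^++a_n^-)\,d\mu\to0$. As $\delta$ is fixed, \eqref{bounds} allows us to use \eqref{sign}, and we get
$$
\int(a_n^++a_n^-)\,d|\mu|\to0 .
$$
The lower bounds on $a_n^\pm$ give $|a_n^+|\le a_n^++a_n^-+3C\delta w$. Therefore, by \eqref{ann} and \eqref{L1},
$$
\Big|\int g\,d\mu\Big|=\lim_{n\to\infty}\Big|\int a_n^+\,d\mu\Big|\le3C\delta\int w\,d|\mu| .
$$
Since $C$ does not depend on $\delta$, we conclude by letting $\delta\to0$.
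\end{proof}

\section{Application to transition semigroups}\label{sec:trans}

We now turn to equation \eqref{SDE}. Assumption \ref{ass} is in force unless otherwise stated.

\subsection{The generator in $(C_\gamma(H),\tk)$}

Following \cite[Sec.~5.2]{FR}, we endow $C_\gamma(H)$ with the topology $\tk$ given by the seminorms $\sup_K|f\gamma|+|\int f\,d\mu|$, where $K\subset H$ is compact and $\mu\in\cM$. We use these facts from \cite[Secs.~3--4]{FR}.
\begin{enumerate}[(a)]
\item A sequence $\{f_n\}$ converges in $\tk$ if and only if $\sup_n|f_n\gamma|_\infty<\infty$ and it converges uniformly on compact sets. The space is sequentially complete and its dual is $\cM$.
\item A $C_0$-sequentially locally equicontinuous semigroup on this space is determined by its generator $\cA$. For large $\alpha$, the operator $\alpha-\cA$ has a sequentially continuous inverse, which is the Laplace transform of the semigroup.
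\end{enumerate}

We also recall the $L^2$ theory of \eqref{SDE} (\cite[Chs.~7 and 9]{DZ}, \cite[Ch.~9]{PZ}, \cite{FTT}). For each $x\in H$ there is a unique mean-square continuous mild solution $X(\cdot,x)$. These solutions form a Markov family, the map $(t,x)\mapsto X(t,x)$ is continuous in $L^2$, and $\E\,w(X(t,x))\le Ce^{Ct}w(x)$. Define
$$
T_tf(x)\coloneqq\E f(X(t,x)),\qquad f\in C_\gamma(H).
$$
For $G=0$, the first claim below is proved in \cite[Sec.~5.3]{FR}.

\begin{Proposition}\label{prop:T}
$T$ is a $C_0$-sequentially locally equicontinuous semigroup on $(C_\gamma(H),\tk)$. Its generator $\cA$ extends $L$.
\end{Proposition}
\begin{proof}
By $L^2$ continuity, $(t,x)\mapsto T_tf(x)$ is continuous for every $f\in C_\gamma(H)$. Together with the moment bound and (a), this gives strong continuity. By Prokhorov's theorem, it also shows that the measures $w(y)\,\mathbb P(X(t,x)\in dy)$ are bounded and tight for $(t,x)$ in a compact set. Hence, if $f_n\to0$ in $\tk$, then $\gamma\sup_{t\le\hat t}|T_tf_n|\to0$ boundedly and uniformly on compact sets, for every $\hat t>0$. By dominated convergence, this gives sequential local equicontinuity.

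Mild solutions are weak solutions. So It\^o's formula for $(\langle X,h_1\rangle,\dots,\langle X,h_n\rangle)$, with $h_i\in\mathcal D(A^*)$, yields
\begin{equation}\label{dynkin}
T_tf(x)=f(x)+\int_0^tT_sLf(x)\,ds,\qquad f\in\cC .
\end{equation}
The second claim follows from \eqref{dynkin} and (a).
\end{proof}

\begin{Theorem}\label{th:main}
Let Assumption \ref{ass} hold.
\begin{enumerate}[(i)]
\item $\cC$ is a core for $\cA$: the graph of $\cA$ is the closure of the graph of $L$ in $(C_\gamma(H),\tk)^2$.
\item $T$ is the only $C_0$-sequentially locally equicontinuous semigroup on $(C_\gamma(H),\tk)$ whose generator extends $L$.
\end{enumerate}
\end{Theorem}
\begin{proof}
\emph{(i)} Let $\alpha$ be large and $R\coloneqq(\alpha-\cA)^{-1}$. By (b), $R$ is given by a positive kernel with $Rw\le Cw$. So it is continuous for the weak topology $\sigma(C_\gamma(H),\cM)$. The graph of $\cA$ is the set $\{(f,p)\colon f=R(\alpha f-p)\}$, which is therefore weakly closed.

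The weakly continuous map $g\mapsto(Rg,\alpha Rg-g)$ sends $C_\gamma(H)$ onto the graph of $\cA$, and $(\alpha-L)\cC$ onto the graph of $L$. By Theorem \ref{th:range}, $(\alpha-L)\cC$ is weakly dense. So the graph of $\cA$ is the weak closure of the graph of $L$. For a subspace, the weak closure coincides with the closure.

\emph{(ii)} Let $\cA'\supset L$ generate such a semigroup, and let $R'\coloneqq(\alpha-\cA')^{-1}$, with $\alpha$ large. Fix $x\in H$. The functional $g\mapsto(R'-R)g(x)$ is sequentially continuous. By (a) and Dini's theorem, it is bounded for the norm $|g\gamma|_\infty$, and it tends to $0$ along every sequence decreasing pointwise to $0$. By the Daniell--Stone theorem for signed functionals (\cite[Th.~7.10.1]{Bogachev}), it is represented by some $\mu\in\cM$. It vanishes on $(\alpha-L)\cC$, so $\mu=0$ by Theorem \ref{th:range}. Hence $R'=R$ and $\cA'=\cA$, and we conclude by (b).
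\end{proof}

\begin{Remark}
Closures of subspaces depend only on the dual pair. Hence Theorem \ref{th:main}(i) also holds for the mixed topology used in \cite{GK,GNR}, whose dual is again $\cM$.
\end{Remark}

\subsection{Fokker--Planck equations and invariant measures}

\begin{Theorem}\label{th:FP}
Let $\{\mu_t\}_{t\in[0,\hat t]}\subset\cM$ be a Borel family of signed measures with $\int_0^{\hat t}\!\int w\,d|\mu_t|\,dt<\infty$. Assume that
\begin{equation}\label{FP}
\int f\,d\mu_t=\int f\,d\mu_0+\int_0^t\!\!\int Lf\,d\mu_s\,ds\qquad\forall f\in\cC,\ \forall t\in[0,\hat t].
\end{equation}
Then $\mu_t=T_t^*\mu_0$ for all $t\in[0,\hat t]$. In particular, if $\mu_0$ is a probability, so is every $\mu_t$.
\end{Theorem}
\begin{proof}
By \eqref{dynkin}, $\{T_t^*\mu_0\}$ solves \eqref{FP}, so we may assume $\mu_0=0$. For fixed $t$, equation \eqref{FP} says that an element of $\cM\times\cM$ annihilates the graph of $L$. By Theorem \ref{th:main}, it annihilates the graph of $\cA$.

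Let $g\in C_\gamma(H)$, and set $k(t)\coloneqq\int g\,d\mu_t$ and $y_\alpha(t)\coloneqq\int(\alpha-\cA)^{-1}g\,d\mu_t$. We obtain $y_\alpha(t)=\int_0^t(\alpha y_\alpha(s)-k(s))\,ds$, whence
$$
\int_0^{\hat t}e^{\alpha(\hat t-s)}k(s)\,ds=-y_\alpha(\hat t).
$$
The right-hand side stays bounded as $\alpha\to\infty$. Integrating by parts, we see that the integral also stays bounded if $k$ is replaced by its primitive $\int_0^\cdot k$. A continuous function with this property vanishes identically (\cite[Ch.~4, Lemma~1.1]{Pazy}). Choosing $g=Lf$ and using \eqref{FP}, we get $\int f\,d\mu_t=0$ for all $f\in\cC$ and all $t$. So $\mu_t=0$.
\end{proof}

\begin{Corollary}\label{cor:Lp}
Let $1\le p<\infty$. Let $m$ be a probability on $H$ such that $\int w^p\,dm<\infty$ and $\int Lf\,dm=0$ for all $f\in\cC$. Then $m$ is invariant for $T$, and $\cC$ is a core for the generator of $T$ in $L^p(m)$. If $p=2$ and $L$ is symmetric in $L^2(m)$, then $L$ is essentially self-adjoint.
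\end{Corollary}
\begin{proof}
Invariance follows from Theorem \ref{th:FP} with $\mu_t\equiv m$. Hence $T$ extends to a $C_0$-semigroup of contractions on $L^p(m)$, whose generator extends $L$ by \eqref{dynkin}. If $k\in L^{p'}(m)$ annihilates $(\beta-L)\cC$, then $km\in\cM$, so $k=0$ by Theorem \ref{th:range}. Thus $(\beta-L)\cC$ is dense in $L^p(m)$, which implies the last two claims.
\end{proof}

\subsection{Feller semigroups in $\R^d$}

In finite dimension one can work with the sup-norm and with compactly supported test functions. Case (ii) below does not require global Lipschitz continuity.

\begin{Theorem}\label{th:Rd}
Let $H=\R^d$ and $A=0$. Assume one of the following.
\begin{enumerate}[(i)]
\item $F$ and $\Sigma$ are bounded and Lipschitz.
\item $G=0$, and $F,B$ are locally Lipschitz with at most linear growth.
\end{enumerate}
Then the transition semigroup of \eqref{SDE} is strongly continuous on $(C_0(\R^d),|\cdot|_\infty)$, and its generator is the closure of $(L,C_c^\infty(\R^d))$.
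\end{Theorem}
\begin{proof}
In both cases $L$ maps $C_c^\infty$ into $C_0$ and satisfies the positive maximum principle. Suppose that $(\alpha-L)C_c^\infty$ is dense for some $\alpha>0$. Then the closure of $L$ generates a strongly continuous positive contraction semigroup (\cite[Th.~4.2.2]{EK}). This is the transition semigroup of every solution of the martingale problem (\cite[Th.~4.4.1]{EK}). So it suffices to show that a finite signed measure $\mu$ annihilating $(\alpha-L)C_c^\infty$ is zero.

\emph{(i)} Choose $\kappa\ge1$ bounding $F$, $\Sigma$ and their Lipschitz constants, and take $N=1$ and $\alpha=\beta$. Using cut-off functions, we see that $\mu$ annihilates $(\beta-L)C_b^\infty$. The whole of Section \ref{sec:main} is valid with $w\equiv1$. Indeed, \eqref{norm} holds with this weight, Lemma \ref{lem:step}\emph{(iii)} and the bound on $\cP_nw$ are trivial, and in Lemma \ref{lem:cyl} we have $\Pi=I$, $\tilde A=0$, $e=0$ and $\omega_\tau=0$. Theorem \ref{th:range} gives $\mu=0$.

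\emph{(ii)} Take $\alpha=1$ and $\psi\in C_c^\infty$. The operator $\hat L\coloneqq\psi^2L+4\psi\,\Gamma(\psi,\cdot)$ has the bounded Lipschitz coefficients $\psi B$ and $\psi^2F+4\psi BB^*D\psi$. Set
$$
\hat\mu\coloneqq\psi^2\mu,\qquad k\coloneqq\psi^2-4\psi L\psi-6\Gamma(\psi,\psi),
$$
so that $\psi^2k=\psi^4-L\psi^4$. Testing $\mu$ with $\psi^4f$, we get
$$
\int\hat Lf\,d\hat\mu=\int fk\,d\hat\mu\qquad\forall f\in C_c^\infty .
$$
Let $t>0$ be so small that $t|k|_\infty\le1$. By dissipativity of $\hat L$,
$$
\Big|\int(f-t\hat Lf)\,d\hat\mu\Big|\le|f|_\infty\int(1-tk)\,d|\hat\mu|\le|f-t\hat Lf|_\infty\int(1-tk)\,d|\hat\mu| .
$$
By \emph{(i)}, the functions $f-t\hat Lf$ are dense in $C_0$. Hence $|\hat\mu|(\R^d)\le\int(1-tk)\,d|\hat\mu|$, that is,
$$
\int\psi^4\,d|\mu|\le\int L\psi^4\,d|\mu| .
$$
Now take $\psi=\chi(\cdot/r)$, where $\chi\in C_c^\infty$ equals $1$ near the origin, and let $r\to\infty$. By linear growth, $L\psi^4\to0$ boundedly and pointwise. So $|\mu|(\R^d)=0$.
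\end{proof}

\begin{Remark}
The conclusion of Theorem \ref{th:Rd} holds for $dX=\sigma(X_-)\,d\Xi$, where $\sigma$ is bounded and Lipschitz and $\Xi$ is any finite dimensional L\'evy process, with no moment condition. Indeed, case (i) applies after removing the jumps of $\Xi$ of size larger than $1$. Those jumps add to $L$ a bounded operator on $C_0(\R^d)$, so $(\alpha-L)C_c^\infty$ remains dense for large $\alpha$.
\end{Remark}

\subsection{Relationship with pathwise uniqueness}

One may wonder whether the core property holds for every well-posed equation with continuous coefficients. It does not, even without noise. For vector fields, uniqueness of signed solutions was proved in \cite{AB} under an Osgood condition, and a counterexample with a discontinuous field was given in \cite{BG}. We borrow from \cite{BG} the use of a nowhere monotone Lipschitz function.

\begin{Example}\label{ex:flow}
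Let $\theta\colon[0,1]\to\R$ be Lipschitz and monotone on no interval. For instance, take a primitive of $2\cdot\mathbf 1_E-1$, where both $E$ and its complement have positive measure in every interval. Define
$$
a(t,s)\coloneqq\frac{(t-\theta(s))^2}{1+(t-\theta(s))^2}\quad\text{if }s\in[0,1],\qquad a(t,s)\coloneqq1\quad\text{otherwise},
$$
and
$$
\Phi(t,y)\coloneqq\Big(t,\int_0^ya(t,s)\,ds\Big).
$$
Then $\Phi$ is a homeomorphism of $\R^2$, and the field $F\coloneqq(\partial_t\Phi)\circ\Phi^{-1}$ is bounded and continuous, with first component $1$. Let $\ell(s)\coloneqq\Phi(\theta(s),s)$ for $s\in[0,1]$.

The equation $\dot x=F(x)$ has unique solutions. To see this, write a solution, after a shift of time, as $\Phi(t,y(t))$ with $y$ continuous. Off the curve $\ell$, the field $F$ is locally Lipschitz in the second variable, so $y$ is locally constant at the times when the solution is off $\ell$. Suppose that $y(t_0)\ne y(t_1)$, with $t_0<t_1$. For $s$ strictly between these two values, let $t(s)$ be the first time after $t_0$ at which $y=s$. As $y$ is not constant near $t(s)$, we have $s\in[0,1]$ and $t(s)=\theta(s)$. But $s\mapsto t(s)$ is monotone, which is a contradiction.

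The flow is therefore conjugate by $\Phi$ to the translations in $t$. It induces a strongly continuous semigroup on $C_0(\R^2)$, whose generator $\cA$ extends $L=\langle F,D\,\cdot\rangle$. Since $a(\theta(s),s)=0$, the Lipschitz curve $\ell$ satisfies $\ell'=\theta'F(\ell)$ almost everywhere. Hence
$$
f(\ell(1))-f(\ell(0))=\int_0^1\theta'(s)\,\cA f(\ell(s))\,ds
$$
for $f\in C_c^\infty(\R^2)$, and so for every $f$ in the domain of the closure of $L$. Now let $f\coloneqq\chi\circ\Phi^{-1}$, where $\chi\in C_c^\infty(\R^2)$ and $\chi(t,y)=y$ near $\{(\theta(s),s)\colon s\in[0,1]\}$. Then $f\in\mathcal D(\cA)$, and $\cA f=(\partial_t\chi)\circ\Phi^{-1}$ vanishes on $\ell$. However, $f(\ell(1))-f(\ell(0))=1$. So $C_c^\infty(\R^2)$ is not a core for $\cA$.
\end{Example}

\end{document}
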